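\documentclass[reprint,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\deq}{\triangleq}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact Distributed Simulation of Every Bipartite Quantum Measurement with Finite Entanglement Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simulation of a joint quantum measurement by two agents, Alice and Bob, who share entanglement, act locally, and each send one classical message to a third agent, Charlie. The known exact protocols for general measurements require infinitely many EPR pairs to be distributed, and it was recently proved that almost no basis measurement has an exact protocol with a finite-dimensional resource. We show that, nevertheless, every measurement on a finite-dimensional bipartite system can be simulated with zero error using messages of bounded length and a resource state of finite entanglement entropy. The same holds for the non-local computation of every bipartite channel, which gives a perfect attack of finite entanglement on every one-round, two-verifier position verification scheme with finite-dimensional inputs. The Schmidt coefficients of the resource decay rapidly, and this has two consequences. First, every measurement, separable or not, can be faithfully simulated on many copies at finite rates of communication and entanglement. Second, error $\epsilon$ on one copy is attainable with $O(\log\log(1/\epsilon))$ ebits. This improves exponentially on the $O(\log(1/\epsilon))$ known for two qubits, and it is the optimal order for almost every basis measurement. The main tool is a state with at most seven ebits of entropy which implements a remotely controlled rotation through an irrational angle exactly.
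\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Winter's measurement compression theorem \cite{winter,wilde} identifies the classical resources needed to reproduce the outcome of a quantum measurement at a distant receiver. Atif, Heidari and Pradhan \cite{ahp} posed the distributed version, in which Alice and Bob hold the two halves of a state and report separately to Charlie. Atif and Pradhan \cite{ap} showed that algebraic codes enlarge the known achievable region, and one-shot versions have been studied since \cite{bernard}. The coding theorems of \cite{ahp,ap} assume that the target is a product measurement followed by classical processing. A general joint measurement is not of this form, and to simulate it Alice and Bob need shared entanglement. A first question for the general theory is therefore whether a finite amount of entanglement is enough.

For a single copy this question is older than measurement compression. Aharonov and Albert \cite{aa} showed that some non-local observables can be measured by local operations on entangled probes. Groisman and Reznik \cite{gr} extended this to all two-qubit observables, and Vaidman \cite{vaidman} to all observables, using infinitely many EPR pairs. Clark, Connor, Jaksch and Popescu \cite{clark} made the expected number of pairs that are consumed finite, but an infinite supply must still be distributed. The same techniques underlie non-local quantum computation and the generic attacks on quantum position verification \cite{kms,buhrman}; see \cite{may} for a survey.

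With finitely many pairs, the general protocols are approximate. For a fixed operation and error $\epsilon$, Beigi and K\"onig \cite{bk} use $O(1/\epsilon^2)$ ebits, and Gonzales and Chitambar \cite{gc} use $O(\log(1/\epsilon))$ ebits for two-qubit gates. Applied copy by copy to a block of length $n$, such protocols need an error per copy that tends to zero, so they give no finite entanglement rate. Exact protocols are known for special families, including the Clifford hierarchy, Clifford$+T$ circuits and certain rational angles \cite{cl,speelman,olivo}. Pauwels et al.\ \cite{pauwels} asked which measurements can be performed with finite entanglement when the protocol is tailored to the measurement.

The recent answers have been negative. Miller and Alnawakhtha \cite{ma} proved that a finite-dimensional strategy can attack single-qubit position verification perfectly for only finitely many bases. Folkertsma, Grinko, Muuss and Speelman \cite{fgms} proved that almost every two-qubit unitary, and almost every basis measurement, has no exact protocol with a finite-dimensional resource.

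These theorems concern dimension. The quantity that governs rates is the entanglement entropy, and we prove that for entropy the answer is positive for every measurement (Theorem~\ref{thm:main}). It follows that every measurement has finite simulation rates (Theorem~\ref{thm:rates}), and that the cost of error $\epsilon$ is doubly logarithmic in $1/\epsilon$ (Theorem~\ref{thm:loglog}). We also find one state of finite entropy that serves a whole continuum of qubit bases (Theorem~\ref{thm:circle}).

The difficulty is already present when Bob must rotate a qubit through an irrational angle if and only if a bit held by Alice equals one. In the scheme of \cite{clark}, a failed attempt is repaired by a further attempt with twice the angle, and every attempt needs full EPR pairs however rarely it is reached. We avoid this with three ideas.
\begin{itemize}
\item \textbf{Steering between two ensembles.} The rotation can be performed if one density operator has two pure-state decompositions whose members are exchanged, with a prescribed phase, by reflections that Alice can measure.
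\item \textbf{A chain that stores the digits of the angle.} We build the decompositions from a chain of overlapping vectors. Every link gives exactly the right angle, but contributes unequally to the two decompositions. The discrepancy is cancelled by the next link, which needs only half the weight.
\item \textbf{Routing on a finite outcome.} Only neighbouring links overlap, so Alice needs to resolve the position in the chain only modulo four. Her outcome is then finite, and can select a teleportation channel in the manner of \cite{vaidman,clark}. This allows rotations to be composed.
\end{itemize}
Interlocking blocks with geometric weights were used by Coladangelo and Stark \cite{cs} for a different purpose, the separation of finite- and infinite-dimensional Bell correlations. The escape from the finite-dimensional obstruction resembles Kupka's counterexample to Sard's theorem in Hilbert space \cite{kupka}.

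Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:lemmas} contains two elementary lemmas. Section~\ref{sec:rotation} treats a single rotation, and Section~\ref{sec:proof} builds the general protocol from it. Section~\ref{sec:conclusion} concludes. The converse and the continuum of bases are treated in the appendices.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation:} Logarithms are to base two. The input spaces $\HH_A,\HH_B$ have finite dimensions $d_A,d_B$, and target POVMs have a finite outcome set $\mathcal Z$. The resource spaces $\HH_{A'},\HH_{B'}$ are separable and may be infinite-dimensional. For a unit vector $\eta\in\HH_{A'}\otimes\HH_{B'}$, the entanglement entropy $S(\eta)$ is the von Neumann entropy of either marginal.

For a Hermitian Pauli string $P$, let $P_\pm\deq(I\pm P)/2$, and define the Pauli rotation
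\[
\Rot_P(\phi)\deq P_++\ee^{\ii\phi}P_- .
\]
The rotation $\Rot_P(\pi/2)$ is a Clifford unitary. If $\sigma$ is a Pauli string and $P\sigma=(-1)^s\sigma P$ with $s\in\{0,1\}$, then, up to a phase,
\begin{equation}\label{eq:commute}
\Rot_P\big((1-2s)\phi\big)\,\sigma=\sigma\,\Rot_P(\phi).
\end{equation}
To \emph{teleport} a register means to perform the Bell measurements and send nothing. The receiver obtains the state multiplied by a Pauli string known to the sender.

\begin{definition}[Faithful simulation \cite{winter,wilde}]
A POVM $\tilde M=\{\tilde\Lambda_z\}$ is $\epsilon$-faithful to $M=\{\Lambda_z\}$ with respect to a state $\rho$ if
\begin{equation}\label{eq:faithful}
\sum_{z}\big\|\sqrt\rho\,(\Lambda_z-\tilde\Lambda_z)\sqrt\rho\big\|_1\le\epsilon .
\end{equation}
It has \emph{error} at most $\epsilon$ if this holds for every $\rho$.
\end{definition}

The left side of \eqref{eq:faithful} is the trace-norm distance between the two joint states of the outcome and a system purifying $\rho$ \cite{wilde}.

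\section{Main Results}\label{sec:main}

\subsection{Exact Simulation of Arbitrary POVMs}

\begin{definition}
An \emph{assisted protocol} with parameters $(\Theta_1,\Theta_2,\eta)$ consists of\\
\textbf{1)} a unit vector $\eta\in\HH_{A'}\otimes\HH_{B'}$;\\
\textbf{2)} Alice's POVM $\{\Gamma^A_{l_1}\}$ on $\HH_A\otimes\HH_{A'}$ and Bob's POVM $\{\Gamma^B_{l_2}\}$ on $\HH_B\otimes\HH_{B'}$, with $\Theta_1,\Theta_2<\infty$ outcomes;\\
\textbf{3)} Charlie's stochastic map $P(z|l_1,l_2)$.\\
Its overall POVM on $\HH_A\otimes\HH_B$ has the elements
\[
\tilde\Lambda_z\deq\sum_{l_1,l_2}P(z|l_1,l_2)\,\bra\eta\Gamma^A_{l_1}\otimes\Gamma^B_{l_2}\ket\eta .
\]
The protocol simulates $M=\{\Lambda_z\}$ \emph{exactly} if $\tilde\Lambda_z=\Lambda_z$ for all $z$.
\end{definition}

\begin{theorem}\label{thm:main}
Every POVM $M=\{\Lambda_z\}_{z\in\mathcal Z}$ on $\HH_A\otimes\HH_B$ is simulated exactly by an assisted protocol with
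\[
\log\Theta_1\le K,\qquad\log\Theta_2\le K,\qquad S(\eta)\le K,
\]
where $K=2^{O(D^2)}$ depends only on $D\deq d_Ad_B|\mathcal Z|$.

If $M$ is realized by a $q$-qubit circuit of Clifford gates and $t$ Pauli rotations through arbitrary angles, followed by a computational basis measurement, one may take $K=4q\cdot384^{3t}$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{corollary}\label{cor:channel}
Every bipartite channel between finite-dimensional systems can be implemented exactly by local operations and one simultaneous exchange of classical messages of bounded length, using a pure state of finite entanglement entropy. The bounds depend only on the input and output dimensions.
\end{corollary}
\begin{proof}
See Section~\ref{sec:consequences}.
\end{proof}

\begin{remark}
In a one-round position verification scheme with two verifiers, the honest prover applies a bipartite channel to the two challenges \cite{buhrman,bk}. If challenges and replies are finite-dimensional, Corollary~\ref{cor:channel} lets two attackers with finite entanglement reproduce this channel exactly.
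\end{remark}

\begin{remark}
Speelman \cite{speelman} obtained the cost $O(q2^t)$ when all $t$ rotations are $T$ gates. Theorem~\ref{thm:main} allows every angle, at the price of a larger base. It is consistent with \cite{fgms} because $\eta$ has infinite Schmidt rank.
\end{remark}

\subsection{Rates and Approximate Simulation}

In the next two theorems the resource is finite-dimensional. We charge $\log r$ ebits for a state of Schmidt rank $r$, since it can be set up from $\lceil\log r\rceil$ EPR pairs before the inputs arrive.

\begin{definition}
A triple $(R_1,R_2,E)$ is \emph{achievable} for $(M,\rho_{AB})$ if, for every $\epsilon>0$ and all large $n$, some assisted protocol on $n$ copies is $\epsilon$-faithful to $M^{\otimes n}$ with respect to $\rho_{AB}^{\otimes n}$, satisfies $\log\Theta_i\le n(R_i+\epsilon)$ for $i=1,2$, and uses at most $n(E+\epsilon)$ ebits.
\end{definition}

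\begin{theorem}\label{thm:rates}
For every POVM $M$ and every state $\rho_{AB}$, the triple $(K,K,K)$ is achievable, with $K$ as in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
See Section~\ref{sec:consequences}.
\end{proof}

\begin{remark}
Thus a finite rate of entanglement removes the separability hypothesis of \cite{ahp,ap}. Without entanglement some such hypothesis is needed. If $\rho_{AB}$ is maximally mixed, all copies but the first can be prepared locally, so an unassisted simulation forces every $\Lambda_z$ to be a separable operator.
\end{remark}

Let $E_\epsilon(M)$ be the least number of ebits in an assisted protocol that has error at most $\epsilon$ on one copy. The message lengths are unrestricted.

\begin{theorem}\label{thm:loglog}
(a) For every POVM $M$ and every $0<\epsilon<1$,
\[
E_\epsilon(M)\le K\Big(6+\log\big\lceil\log(4K/\epsilon^2)\big\rceil\Big).
\]
(b) Let $d_A,d_B\ge2$. There is a constant $c_0=c_0(d_A,d_B)>0$ such that, for Haar-almost every orthonormal basis measurement $M$ and all sufficiently small $\epsilon$,
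\[
E_\epsilon(M)\ge c_0\log\log(1/\epsilon).
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:consequences} for (a) and Appendix~\ref{appx:converse} for (b).
\end{proof}

Part (b) is a quantitative form of the impossibility results of \cite{ma,fgms}, and we claim no novelty for its mechanism. It is included to show that the order in part (a) cannot be improved.

\subsection{A Remotely Controlled Rotation}

The results above rest on the following lemma. Alice holds a bit $s$, and Bob's operation does not depend on it.

\begin{lem}[Rotation Lemma]\label{lem:rotation}
For every $\theta\in[\pi/3,2\pi/3]$ there are a state $\eta_\theta$, two projective measurements $\{\Pi^s_a\}_{a=1}^{192}$ on $\HH_{A'}$ indexed by $s\in\{0,1\}$, and a Boolean function $f$, with the following properties.
\begin{enumerate}
\item[(i)] For every Pauli string $P$ on a register of Bob, he has an instrument on this register and $B'$, with a countable set of outcomes $b$. If he applies it and Alice measures $\{\Pi^s_a\}$, the outcomes $(a,b)$ act as
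\[
\psi\otimes\eta_\theta\longmapsto P^{f(s,a,b)}\,\Rot_P(-s\theta)\,\psi\otimes\chi_{s,a,b},
\]
where the vector $\chi_{s,a,b}$ does not depend on $\psi$.
\item[(ii)] $S(\eta_\theta)\le7$.
\item[(iii)] For every integer $L\ge1$, some unit vector of Schmidt rank at most $32L$ has squared overlap $1-2^{-L}$ with $\eta_\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
See Section~\ref{sec:rotation}.
\end{proof}

By (iii), the Schmidt coefficients of $\eta_\theta$ decay exponentially. If its Schmidt vectors are taken to be the number states of two optical modes, it has finite mean photon number.

\begin{example}\label{ex:twisted}
Consider the twisted basis of two qubits,
\[
\ket s_A\otimes\tfrac1{\sqrt2}\big(\ket0\pm\ee^{\ii s\phi}\ket1\big)_B,\qquad s\in\{0,1\}.
\]
Simulating this measurement breaks the two-basis position verification scheme of Olivo et al.\ \cite{olivo}, who found exact attacks for certain rational angles. Let $\phi$ be arbitrary, and choose $\theta\in[\pi/3,2\pi/3]$ with $3\theta\equiv\phi\pmod\pi$. Alice measures $s$, and the parties apply Lemma~\ref{lem:rotation} three times with $P=Z$. Bob's qubit undergoes $\Rot_Z(-s\phi)$ up to a power of $Z$, and he measures $X$. He sends his result and the three tables $f(\cdot,\cdot,b)$, while Alice sends $s$ and her three outcomes. These determine the outcome exactly, and the entanglement entropy is at most $21$ for every $\phi$.
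\end{example}

In Example~\ref{ex:twisted} the resource depends on the angle. This can be avoided if the messages may contain real numbers. Let $X_\phi\deq\ee^{\ii\phi}\ket1\bra0+\ee^{-\ii\phi}\ket0\bra1$.

\begin{theorem}\label{thm:circle}
Suppose that Alice holds a qubit and only Bob is told an angle $\phi\in[0,2\pi)$. There is a single state of finite entanglement entropy with which they simulate the measurement of $X_\phi$ exactly for every $\phi$, each sending Charlie finitely many real numbers.
\end{theorem}
\begin{proof}
See Appendix~\ref{appx:circle}.
\end{proof}

Hence the theorem of \cite{ma}, that a perfect strategy serves only finitely many bases, does not extend from finite dimension to finite entropy.

\section{Useful Lemmas}\label{sec:lemmas}

The first lemma uses the freedom to steer a purification to any ensemble for its marginal \cite{hjw}.

\begin{lem}[Two ensembles]\label{lem:ensembles}
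Let $\{\Pi^s_a\}$, $s\in\{0,1\}$, be projective measurements on $\HH_{A'}$, and let $(p_b)$ be a distribution on a countable set $\mathcal B$. Suppose that unit vectors $u_b,v_b$ and reflections
\[
\Omega^s_b=\sum_a(-1)^{f(s,a,b)}\Pi^s_a
\]
satisfy
\begin{align}
\Omega^s_bu_b&=\ee^{\ii s\theta}v_b\quad\text{for all }s,b,\label{eq:phase}\\
\sum_bp_b\proj{u_b}&=\sum_bp_b\proj{v_b}.\label{eq:balance}
\end{align}
Then $\eta\deq\sum_b\sqrt{p_b}\,u_b\otimes\ket b$ has property (i) of Lemma~\ref{lem:rotation}.
\end{lem}
\begin{proof}
Take $\HH_{B'}=\ell^2(\mathcal B)\oplus\ell^2(\mathbb N)$. By \eqref{eq:balance}, the vectors $\eta$ and $\eta'\deq\sum_b\sqrt{p_b}\,v_b\otimes\ket b$ have the same marginal on $A'$. They are therefore related by a partial isometry on $B'$. Because of the second summand, it extends to a unitary $T$ with $(I\otimes T)\eta=\eta'$.

Bob applies the unitary $P_+\otimes I+P_-\otimes T$ and measures $B'$ in the standard basis. Outcomes outside $\mathcal B$ have probability zero, and we put $f=0$ for them. The outcome $b$ leaves the vector
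\[
\sqrt{p_b}\,\big(P_+\psi\otimes u_b+P_-\psi\otimes v_b\big).
\]
By \eqref{eq:phase}, $\Pi^s_av_b=(-1)^{f(s,a,b)}\ee^{-\ii s\theta}\,\Pi^s_au_b$. After Alice obtains $a$, the vector is therefore
\[
\big(P_++(-1)^{f(s,a,b)}\ee^{-\ii s\theta}P_-\big)\psi\otimes\sqrt{p_b}\,\Pi^s_au_b ,
\]
which has the required form.
\end{proof}

The second lemma is the familiar two-dimensional geometry of a pair of projectors.

\begin{lem}[Two reflections]\label{lem:reflections}
Let $0<\theta<\pi$ and $c=\cos^2(\theta/2)$. Let $F,Q$ be projectors and $e$ a unit vector with $Fe=e$ and $FQe=ce$. Put
\[
g\deq\frac{Qe-ce}{\sqrt{c(1-c)}},\qquad w^\pm\deq\frac{e\pm\ii g}{\sqrt2}.
\]
Then $w^\pm$ are unit vectors, and
\begin{gather}
(2F-I)w^\pm=w^\mp,\qquad(2Q-I)w^\pm=\ee^{\pm\ii\theta}w^\mp,\label{eq:swap}\\
\proj{w^+}-\proj{w^-}=\frac{\ii\,[\,Q,\proj e\,]}{\sqrt{c(1-c)}}.\label{eq:difference}
\end{gather}
\end{lem}
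\begin{proof}
We have $\langle e,Qe\rangle=\langle e,FQe\rangle=c$, so $g$ is a unit vector orthogonal to $e$. Also $Fg=0$, which gives the first identity. From $Q^2=Q$, $\cos\theta=2c-1$ and $\sin\theta=2\sqrt{c(1-c)}$, we obtain
\begin{align*}
(2Q-I)e&=\cos\theta\,e+\sin\theta\,g,\\
(2Q-I)g&=\sin\theta\,e-\cos\theta\,g,
\end{align*}
which gives the second. Both sides of \eqref{eq:difference} equal $\ii(\ket g\bra e-\ket e\bra g)$.
\end{proof}

\section{A Single Rotation: Proof of Lemma~\ref{lem:rotation}}\label{sec:rotation}

We construct the data required by Lemma~\ref{lem:ensembles}. Fix $\theta\in[\pi/3,2\pi/3]$, so that $c\deq\cos^2(\theta/2)\in[1/4,3/4]$.

\subsection{Construction of the Chain}

Set $y_{-1}=0$. For $\ell\ge0$, define an integer $n_\ell$ and a remainder $y_\ell\in[0,1)$ by
\begin{equation}\label{eq:digits}
32c+2y_{\ell-1}=n_\ell+y_\ell .
\end{equation}
Then $8\le n_\ell\le25$. Put $\kappa_\ell\deq\sqrt{y_\ell}/2<1/2$.

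Let $\mathcal K$ have the orthonormal basis $\{h_\ell,h'_\ell\}_{\ell\ge0}$, and define the unit vectors
\[
\xi_\ell\deq\sqrt{\kappa_{\ell-1}}\,h_{\ell-1}+\sqrt{\kappa_\ell}\,h_\ell+\sqrt{1-\kappa_{\ell-1}-\kappa_\ell}\;h'_\ell .
\]
Here and below, terms with the factor $\kappa_{-1}=0$ are omitted. We have $\langle\xi_\ell,\xi_{\ell+1}\rangle=\kappa_\ell$, and vectors whose indices differ by two or more are orthogonal.

Let $G_j$ project onto the closed span of $\{\xi_\ell:\ell\equiv j\bmod4\}$, with $j$ read modulo four. Then $G_jG_{j+2}=0$, and
\begin{equation}\label{eq:G}
\begin{gathered}
G_\ell\xi_\ell=\xi_\ell,\qquad G_{\ell+1}\xi_\ell=\kappa_\ell\,\xi_{\ell+1},\\
G_{\ell-1}\xi_\ell=\kappa_{\ell-1}\,\xi_{\ell-1}.
\end{gathered}
\end{equation}

\subsection{Alice's Measurements}

Let $\HH_{A'}\deq\mathcal K\otimes\mathcal C_0\otimes\mathcal C_1$, where $\mathcal C_0=\mathcal C_1=\mathbb C^{32}$, and let $\ket+\in\mathbb C^{32}$ be the uniform superposition. In setting $s$, Alice measures
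\begin{itemize}
\item $\{G_s,\,G_{s+2},\,I-G_s-G_{s+2}\}$ on $\mathcal K$,
\item the standard basis on $\mathcal C_s$,
\item $\{\proj+,\,I-\proj+\}$ on $\mathcal C_{1-s}$.
\end{itemize}
This is a projective measurement $\{\Pi^s_a\}$ with $3\cdot32\cdot2=192$ outcomes.

\subsection{The Two Ensembles}

Let $\mathcal B$ be the set of pairs $b=(\ell,k)$ with $\ell\ge0$ and $k\in\mathbb Z_{32}$, and let
\[
p_b\deq2^{-\ell-1}/32 .
\]
For $0\le n\le32$, let $T_{k,n}$ project onto the $n$ standard basis vectors of $\mathbb C^{32}$ with indices $k,\dots,k+n-1$ modulo $32$. Then
\begin{equation}\label{eq:T}
\bra+T_{k,n}\ket+=\frac n{32},\qquad\frac1{32}\sum_kT_{k,n}=\frac n{32}I .
\end{equation}

Fix $b=(\ell,k)$ and let $s\in\{0,1\}$ be the parity of $\ell$. Define $e_\ell\deq\xi_\ell\otimes\ket+\otimes\ket+$, and define projectors on $\mathcal K\otimes\mathcal C_{1-s}$ by
\begin{align*}
F_b&\deq G_\ell\otimes\proj+,\\
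Q_b&\deq G_{\ell-1}\otimes T_{k,n_\ell-8}+G_{\ell+1}\otimes T_{k,n_\ell+4}\\
&\qquad+(I-G_{\ell-1}-G_{\ell+1})\otimes T_{k,n_\ell}.
\end{align*}
They act as the identity on $\mathcal C_s$. The projector $F_b$ is a sum of projectors $\Pi^s_a$, and $Q_b$ is a sum of projectors $\Pi^{1-s}_a$.

By \eqref{eq:T}, taking the expectation of $Q_b$ in $\ket+$ and averaging $Q_b$ over $k$ yield the same operator on $\mathcal K$, namely
\[
A_\ell\deq\tfrac1{32}\big(n_\ell I-8G_{\ell-1}+4G_{\ell+1}\big).
\]
By \eqref{eq:G},
\begin{equation}\label{eq:A}
32A_\ell\xi_\ell=n_\ell\xi_\ell-8\kappa_{\ell-1}\xi_{\ell-1}+4\kappa_\ell\xi_{\ell+1}.
\end{equation}

\medskip\noindent\textbf{Step 1: Every link has the right angle.}
Applying $G_\ell$ to \eqref{eq:A}, and using \eqref{eq:G} and \eqref{eq:digits}, gives
\[
32\,G_\ell A_\ell\xi_\ell=(n_\ell-2y_{\ell-1}+y_\ell)\,\xi_\ell=32c\,\xi_\ell .
\]
Hence $F_bQ_be_\ell=c\,e_\ell$. Since also $F_be_\ell=e_\ell$, Lemma~\ref{lem:reflections} provides vectors $w_b^\pm$. We make the following choices.
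\[
\begin{array}{c|cccc}
&\Omega^0_b&\Omega^1_b&u_b&v_b\\\hline
\ell\text{ even}&2F_b-I&2Q_b-I&w^+_b&w^-_b\\
\ell\text{ odd}&2Q_b-I&2F_b-I&w^-_b&\ee^{-\ii\theta}w^+_b
\end{array}
\]
In both cases $\Omega^s_b$ is a signed sum of the projectors of setting $s$, for $s=0,1$, and this defines $f$. Condition \eqref{eq:phase} follows from \eqref{eq:swap}.

\medskip\noindent\textbf{Step 2: The discrepancies cancel.}
Let
\[
J_\ell\deq\kappa_\ell\big(\ket{\xi_{\ell+1}}\bra{\xi_\ell}-\ket{\xi_\ell}\bra{\xi_{\ell+1}}\big),\qquad J_{-1}\deq0 .
\]
By \eqref{eq:A}, $[A_\ell,\proj{\xi_\ell}]=(2J_{\ell-1}+J_\ell)/8$. Averaging \eqref{eq:difference} over $k$ therefore gives
\begin{multline*}
\frac1{32}\sum_k\big(\proj{u_{\ell,k}}-\proj{v_{\ell,k}}\big)\\
=\frac{\ii\,(-1)^\ell}{8\sqrt{c(1-c)}}\,(2J_{\ell-1}+J_\ell)\otimes\proj+^{\otimes2}.
\end{multline*}
We multiply by $2^{-\ell-1}$ and sum over $\ell$. The sum telescopes:
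\[
\sum_{\ell=0}^{L}\Big(-\frac12\Big)^{\ell}(2J_{\ell-1}+J_\ell)=\Big(-\frac12\Big)^{L}J_L .
\]
The right side tends to zero in trace norm, because $\|J_L\|_1\le1$. This proves \eqref{eq:balance}, and Lemma~\ref{lem:ensembles} gives property (i) for
\[
\eta_\theta\deq\sum_b\sqrt{p_b}\,u_b\otimes\ket b .
\]

\medskip\noindent\textbf{Step 3: The cost.}
The entropy of a mixture of pure states is at most the Shannon entropy of the weights. Here that is two bits for $\ell$ and five bits for $k$, which proves (ii). For (iii), keep the $32L$ terms with $\ell<L$ and normalize. Their total weight is $1-2^{-L}$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Reduction to a Circuit}

Embed $\HH_A$, $\HH_B$ and $\mathbb C^{\mathcal Z}$ in registers of qubits, $q$ qubits in total, with $2^q\le8D$. The isometry $\psi\otimes\ket0\mapsto\sum_z\sqrt{\Lambda_z}\,\psi\otimes\ket z$ extends to a unitary $U$, after which a computational basis measurement realizes $M$.

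Every $q$-qubit unitary is exactly a product of $O(4^q)$ CNOT and single-qubit gates \cite{sbm}. Up to a phase, each single-qubit gate is a product of three Pauli rotations. Thus $t=O(D^2)$ rotations suffice, and it is enough to prove the second statement of the theorem.

Every angle is congruent modulo $\pi/2$ to $3\phi$ for some $\phi\in[\pi/6,\pi/3]$. So, up to a phase, $U=U_{3t}$, where
\[
U_0=C_0,\qquad U_j=C_j\,\Rot_{P_j}(\phi_j)\,U_{j-1},
\]
the $C_j$ are Clifford unitaries, and $\phi_j\in[\pi/6,\pi/3]$.

\subsection{The Local Measurements}

Each party acts on its own systems and uses only its own earlier outcomes. Their operations commute, so we may analyze them in an interleaved order. Let $\psi$ denote the $q$-qubit input, including the ancillas. A \emph{history} is a list of all outcomes obtained so far. We maintain the following invariant.

\begin{quote}
After stage $j$, Bob holds $384^j$ registers of $q$ qubits. For every history, register $i$ is in the state $\sigma U_j\psi$, in tensor product with an unnormalized vector on all other systems that does not depend on $\psi$. The index $i$ and the Pauli string $\sigma$ are functions of Alice's outcomes alone.
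\end{quote}

In stage $0$, Alice teleports her input to Bob, who adjoins his input and the ancillas and applies $C_0$. This establishes the invariant.

For stage $j\ge1$, write $P=P_j$ and $\phi=\phi_j$. Alice computes the bit $s$ for which $P\sigma=(-1)^s\sigma P$. We ignore phases that depend only on the history.

\medskip\noindent\textbf{Step 1: Rotation.}
Each register $i'$ is given its own copy of $\eta_{2\phi}$. On every register Bob applies $\Rot_P(\phi)$ and then the instrument of Lemma~\ref{lem:rotation}, obtaining $b_{i'}$. Alice measures copy $i$ in setting $s$ and obtains $a$. By Lemma~\ref{lem:rotation} and \eqref{eq:commute}, register $i$ now holds
\[
P^{f(s,a,b_i)}\,\sigma\,\Rot_P(\phi)U_{j-1}\psi .
\]

\medskip\noindent\textbf{Step 2: Routing.}
Bob teleports every register $i'$ to Alice, which introduces a Pauli string $\beta_{i'}$ known to him. For every triple $(i',s',a')$ the parties have a further block of $q$ EPR pairs. Alice teleports register $i$ through the block $(i,s,a)$, which introduces a Pauli string $\alpha$ known to her. Bob's halves of these $384^j$ blocks are his new registers.

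\medskip\noindent\textbf{Step 3: Correction.}
To each new register $(i',s',a')$, Bob applies $P^{f(s',a',b_{i'})}\beta_{i'}$ and then $C_j$. He can do so because the label of the register supplies $s'$ and $a'$. Pauli strings commute up to a sign, so register $(i,s,a)$ holds
\[
\big(C_j\alpha\sigma C_j^\dagger\big)\,U_j\psi .
\]
The string in parentheses and the new index are known to Alice. The operations on all other registers involve only systems whose state is independent of $\psi$. The invariant therefore holds after stage $j$.

\subsection{Decoder Mapping}

After stage $3t$, Bob has $N\deq384^{3t}$ registers. He measures all of them in the computational basis and sends the $qN$ resulting bits. Alice sends $i$ and $\sigma$. The outcomes $b_{i'}$ are never transmitted, so both overall local POVMs have finitely many outcomes.

Charlie takes the string from register $i$ and undoes the bit flips caused by $\sigma$. Given any history, he obtains $x$ with probability $|\bra xU\ket\psi|^2$. This holds for every input, so the overall POVM equals $M$.

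\subsection{Resource Count}

The number of states of the form $\eta_\theta$ is $\sum_{j<3t}384^j=(N-1)/383$. The number of EPR pairs is at most
\[
q+q\sum_{j<3t}\big(384^j+384^{j+1}\big)\le2qN .
\]
Hence $S(\eta)\le2qN+7N/383$. The messages have at most $\log N+2q$ and $qN$ bits. All of these quantities are at most $K=4qN$, which proves Theorem~\ref{thm:main}. \qed

\subsection{Consequences}\label{sec:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:channel}]
Run the stages above for a unitary dilation $U$ of the channel. Bob then teleports to Alice the qubits of each register that form her output, using at most $qN$ more EPR pairs. He sends these teleportation outcomes while she sends $i$ and $\sigma$. Each party keeps its output qubits from register $i$, removes the Pauli operators on them, and discards everything else.
\end{proof}

For the next two proofs, suppose that $\eta$ is replaced by a unit vector $\tilde\eta$ with $|\langle\eta,\tilde\eta\rangle|^2\ge1-\nu$. By monotonicity of the trace norm, an exact protocol becomes one with error at most $2\sqrt\nu$.

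\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Apply the exact protocol to each copy, using $\eta^{\otimes n}$. Fix $\epsilon>0$, and keep the squared Schmidt coefficients that are at least $2^{-n(S(\eta)+\epsilon)}$. There are at most $2^{n(S(\eta)+\epsilon)}$ of them. Since $S(\eta)$ is finite, the law of large numbers shows that their total weight tends to one. The error of the truncated protocol on the whole block therefore tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}(a)]
Truncate each of the at most $K$ states $\eta_\theta$ as in Lemma~\ref{lem:rotation}(iii), with $L=\lceil\log(4K/\epsilon^2)\rceil$. Then $\nu\le K2^{-L}\le\epsilon^2/4$. Including the EPR pairs, the cost is at most $K+K\log(32L)$ ebits.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Exact distributed simulation of a generic measurement needs infinite Schmidt rank, but it never needs infinite entanglement entropy or unbounded messages. As a result, the distributed simulation problem has finite rates for every measurement, and the generic cost of accuracy $\epsilon$ is $\Theta(\log\log(1/\epsilon))$ ebits.

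We have not determined the optimal rate region. Our constant $K$ is doubly exponential in the number of qubits, as is the average consumption in \cite{clark}, whereas the approximate protocol of \cite{bk} is singly exponential. The resource in Theorem~\ref{thm:main} also depends on the measurement. We do not know whether one state of finite entropy serves all measurements of a given dimension, or whether the theorem extends to three senders.

\appendix

\section{Proof of Theorem~\ref{thm:loglog}(b)}\label{appx:converse}

We show that a nearly exact protocol is a nearly critical point of a polynomial, and then bound the set of nearly critical values, as in Yomdin's quantitative Sard theorem \cite{yomdin}.

Two facts from real algebraic geometry are used \cite{renegar,bpr}. First, a semialgebraic function of one variable is continuously differentiable outside a finite set. Second, consider a formula with at most two free variables and two quantifier blocks, involving $O(N)$ variables and $O(N)$ real polynomials of bounded degree. It is equivalent to a quantifier-free formula in which the number of polynomials and their degrees are at most $2^{N^{O(1)}}$, whatever the coefficients are.

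Let $d=d_Ad_B$, let $\Psi$ be the first projector of $M$, and define
\[
g(X)\deq\Tr\big[(\Tr_BX)^2\big].
\]
This function is invariant under local unitaries. At any $0\le X\le I$, its derivative in a direction $Y$ has absolute value at most $2d^2\|Y\|_\infty$.

\medskip\noindent\textbf{Step 1: A normal form.}
Take a protocol with Schmidt rank at most $r$ and error at most $\epsilon$. Let $X$ be the first element of its overall POVM, so that $\|X-\Psi\|_\infty\le\epsilon$. The quantity
\begin{align*}
\mathcal L(X)&\deq\Tr[\Psi(I-X)]+\Tr[(I-\Psi)X]\\
&=\|X-\Psi\|_2^2+\Tr(X-X^2)
\end{align*}
is then at most $\delta^2\deq d\epsilon$.

Compress both resource spaces to $\mathbb C^r$. Since $\mathcal L$ is affine in each local POVM and in Charlie's map, we can make each of them extremal without increasing $\mathcal L$. The nonzero elements of an extremal POVM are linearly independent, so each party now has at most $m\deq(dr)^2$ outcomes. Charlie reports the first outcome exactly on some subset of the $m^2$ pairs. Let $\Pi$ be the corresponding diagonal projector on $\mathbb C^m\otimes\mathbb C^m$. There are $2^{m^2}$ choices of $\Pi$.

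Dilate the local POVMs to unitaries $U_A$ and $U_B$, on $\HH_A\otimes\mathbb C^r\otimes\mathbb C^m$ and $\HH_B\otimes\mathbb C^r\otimes\mathbb C^m$ respectively. Let a unitary $U_0$ on $\mathbb C^r\otimes\mathbb C^r$ prepare the resource. Then
\[
X=V^\dagger\Pi V,\qquad V=(U_A\otimes U_B)\,U_0\,V_0,
\]
where $V_0$ appends fixed ancilla states. The triple $u=(U_A,U_B,U_0)$ has $N\le6(dr)^6$ real coordinates, each in $[-1,1]$, and $X$ is a polynomial of degree six in them.

For fixed $\Pi$, let $\mathcal S$ be the compact set of unitary triples with $\Tr(X-X^2)\le\delta^2$, and regard $g$ as a function of $u$. The bound on $\mathcal L$ shows that, for some $\Pi$, the number $g(\Psi)$ lies within $2d^2\delta$ of $g(\mathcal S)$.

\medskip\noindent\textbf{Step 2: Points of $\mathcal S$ are nearly critical.}
Along a differentiable path of unitary triples we have $\dot V=-\ii HV$, where
\[
H=H_A+H_B+(U_A\otimes U_B)H_0(U_A\otimes U_B)^\dagger
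\]
and $H_\bullet=\ii\dot U_\bullet U_\bullet^\dagger$. Thus $H$ is Hermitian and $\|H\|_\infty\le3|\dot u|$.

Under $V^\dagger(\cdot)V$, the first term becomes an operator on $A$ alone, the second an operator on $B$ alone, and the third a scalar. So $h\deq V^\dagger HV$ generates local unitaries.

Put $W\deq\Pi V-VX$. Then $W^\dagger W=X-X^2$, and
\[
\dot X=\ii[h,X]+\ii\big(V^\dagger HW-W^\dagger HV\big).
\]
The commutator does not change $g$, and $\|W\|_\infty\le\delta$ on $\mathcal S$. Hence, at points of $\mathcal S$,
\begin{equation}\label{eq:critical}
|\dot g|\le12d^2\delta\,|\dot u| .
\end{equation}

\medskip\noindent\textbf{Step 3: The set $g(\mathcal S)$ is small.}
For $x\in g(\mathcal S)$, let $\gamma(x)$ be the lexicographically least point of $\mathcal S$ at which $g=x$. The graph of each coordinate $\gamma_i$ is defined by a formula with two quantifier blocks. By quantifier elimination, there is a number $\Delta\le2^{N^{O(1)}}$ with two properties. The set $g(\mathcal S)$ is a union of at most $\Delta$ intervals and points. Each graph, having empty interior, lies in the zero set of a nonzero polynomial of degree at most $\Delta$.

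Consequently $\gamma_i$ takes all but finitely many values at most $\Delta$ times, and so $\int|\gamma_i'|\le2\Delta$. Differentiating $g(\gamma(x))=x$ and using \eqref{eq:critical} gives $1\le12d^2\delta\,|\gamma'(x)|$ almost everywhere on $g(\mathcal S)$. By integration, $g(\mathcal S)$ has measure at most $24d^2N\Delta\delta$.

\medskip\noindent\textbf{Step 4: Almost every basis.}
Take the $2d^2\delta$-neighbourhoods of these sets for all choices of $\Pi$. Their union contains $g(\Psi)$, does not depend on $\Psi$, and has measure at most
\[
2^{m^2}(24N+4)\,d^2\Delta\,\delta\le2^{r^C}\sqrt\epsilon
\]
for $r\ge2$, where $C=C(d)\ge1$. Let $\mathcal T_r$ be this union for $\epsilon=2^{-4r^C}$. The measures of the $\mathcal T_r$ are summable, so the set of numbers lying in infinitely many $\mathcal T_r$ is null.

Since $d_A,d_B\ge2$, the map $\psi\mapsto g(\proj\psi)$ is a nonconstant real-analytic function on the unit sphere. It is a submersion outside a null set, so preimages of null sets are null. For almost every $M$ there is therefore an $r_0$ such that, for all $r\ge r_0$, every protocol of Schmidt rank at most $r$ has error greater than $2^{-4r^C}$. For small $\epsilon$ this gives
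\[
E_\epsilon(M)\ge\frac1C\log\Big(\frac14\log\frac1\epsilon\Big),
\]
which proves the claim. \qed

\section{Proof of Theorem~\ref{thm:circle}}\label{appx:circle}

\noindent\textbf{Step 1: Ensembles of arcs.}
Let Alice's space be $L^2(\mathbb R/\mathbb Z)$, let $e$ be the constant function $1$, and let $F=\proj e$. In setting $0$ she measures $\{F,I-F\}$, and in setting $1$ she measures the position $x$.

Let $c=\cos^2(\theta/2)\in[1/3,2/3]$. For $b=(m,\tau)$, with $m$ a positive integer and $\tau\in\mathbb R/\mathbb Z$, let $Q_b$ be multiplication by the indicator of $\{x:mx+\tau\in[0,c)\bmod1\}$. Then $FQ_be=ce$. Lemma~\ref{lem:reflections} gives vectors $w_b^\pm$ with
\[
\Omega^s_bw^\pm_b=\ee^{\pm\ii s\theta}w^\mp_b,
\]
where $\Omega_b^0=2F-I$ and $\Omega_b^1=2Q_b-I$.

Let $\tau$ be uniform, and let $m$ be independent of it with a distribution $\lambda$ to be chosen. The average of $Q_b$ over $\tau$ is $cI$. By \eqref{eq:difference}, the ensembles $w^+_b$ and $w_b^-$ therefore have the same density operator,
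\[
\omega=\tfrac12\proj e+\tfrac12\,\mathbb E\,\proj{g_b}.
\]
Expanding the indicator in a Fourier series shows that $\omega$ is diagonal in the Fourier basis. Its eigenvalue is $1/2$ on $e$, and $(\lambda*\mu_c)(n)/4$ on $\ee^{\pm2\pi\ii nx}$ for $n\ge1$. Here
\[
\mu_c(k)\deq\frac{2\sin^2(\pi kc)}{\pi^2k^2c(1-c)}
\]
is a distribution on the positive integers, and $*$ is Dirichlet convolution, $(\lambda*\mu)(n)=\sum_{mk=n}\lambda(m)\mu(k)$.

\medskip\noindent\textbf{Step 2: Removing the dependence on the angle.}
Let $\mathbf 1$ be the point mass at $1$, which is the unit for $*$. Write $\mu_c=\mu_c(1)(\mathbf 1+H_c)$. Since $\sin^2(\pi c)\ge3/4$, we have $0\le H_c\le H$, where $H(1)=0$ and $H(k)=4/(3k^2)$ for $k\ge2$. The total mass of $H$ is $h=\frac43(\frac{\pi^2}6-1)<1$. Define
\[
\Phi\deq(1-h)\sum_{j\ge0}H^{*j}.
\]
This is the law of a product of a geometric number of independent integers with law $H/h$, so it has finite entropy. It does not depend on $c$. Now put
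\[
\lambda\deq\frac{(1-h)\mathbf 1+\Phi*(H-H_c)}{\mu_c(1)}*\sum_{j\ge0}H_c^{*2j}.
\]
This sequence is nonnegative and summable. The numerator equals $\Phi*(\mathbf 1-H_c)$, so $\lambda*\mu_c=\Phi$, and in particular $\lambda$ has total mass one. With this choice, $\omega$ has finite entropy and is the same for all $c\in[1/3,2/3]$.

Fix a purification $\eta_*$ of $\omega$. For each such $c$, Bob has isometries $T_\pm$ from the support of his marginal into the $L^2$ space of the random variable $b$, which take $\eta_*$ to the purifications $b\mapsto w_b^\pm$.

\medskip\noindent\textbf{Step 3: The protocol.}
The resource is one EPR pair and five copies of $\eta_*$. Alice teleports her qubit, which introduces the Pauli operator $X^sZ^r$, and she measures all five copies in setting $s$. Bob applies $\Rot_Z(-\phi)$ to the qubit. It remains to measure $(-1)^rX_{-2s\phi}$ on it.

The admissible angles $\theta$ fill an interval of length $2\arcsin(1/3)>\pi/5$. Bob can therefore choose one with $5\theta=-2\phi+j\pi$ for an integer $j$. He applies $\proj0\otimes T_+^{\otimes5}+\proj1\otimes T_-^{\otimes5}$ and measures $b_1,\dots,b_5$. Their law does not depend on the input. Given their values, the qubit is encoded by
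\[
\ket0\mapsto\ket0\otimes\bigotimes_{i=1}^5w^+_{b_i},\qquad\ket1\mapsto\ket1\otimes\bigotimes_{i=1}^5w^-_{b_i}.
\]
On this encoding, $X\otimes\bigotimes_i\Omega^s_{b_i}$ acts as $X_{5s\theta}=(-1)^{js}X_{-2s\phi}$.

Bob measures $X$ and sends the result together with $\phi$ and $b_1,\dots,b_5$. Alice sends $s$, $r$ and her five outcomes. From these Charlie finds the value of each $\Omega^s_{b_i}$. The product of these five values, Bob's result and $(-1)^{r+js}$ is exactly the outcome of $X_\phi$ on the input. \qed

\end{document}
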